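# Black-box Testing Liveness Properties of Nondeterministic, Recursive, and Open Stochastic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Grande showed that restarts suffice to produce, with probability 1, a violation of any ω-regular specification that an unknown, partially observable, finite Markov chain violates with positive probability. We determine what remains true when the system has a scheduler, infinitely many states, or inputs. For every ω-regular specification we give a single strategy with logarithmic memory that works for finite Markov decision processes under adversarial schedulers, for probabilistic pushdown automata, and for all stationary processes. For finite-state systems with inputs, and for unrestricted programs, we prove a dichotomy: testing is possible if and only if the violations form a deterministic co-Büchi language. The same condition characterizes the ω-regular objectives that can be learned in the limit in finite partially observable Markov decision processes. The central obstruction is a system with eight states and one unknown probability. For every value of this probability it can be driven into a violation with probability arbitrarily close to 1, but each deterministic policy has a chance for at most one value.

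## 1 Introduction

A black-box tester runs a system whose code it cannot read, and looks for an execution that violates a specification. For a liveness specification, no finite execution proves a violation. Esparza and Grande [11] showed that a tester can succeed all the same if it may restart the system. For every ω-regular set $L$ of violations they construct a strategy with the following guarantee:

> If the system produces a run in $L$ with positive probability, then almost surely the strategy stops restarting, and the run that it leaves running belongs to $L$.

Their theorem assumes that the system is purely probabilistic, that it has finitely many states, and that it takes no inputs. Concurrent programs break the first assumption, recursive programs the second, and reactive programs the third. We ask what happens when each assumption is dropped.

Our first result is positive (Theorem 4.7). One simple strategy handles adversarial schedulers, unbounded recursion, and all stationary processes. It does not need to know which kind of system it is testing.

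**Example 1.1.** Let $L_\infty$ be the set of words over $\{+,-\}$ with infinitely many $+$. For this language our strategy reads:

> In the $n$-th attempt, restart as soon as $\#(-)>(\#(+)+2)^n$.

Consider the symmetric random walk on $\mathbb N$, reflected at $0$, that shows $+$ exactly at $0$. It models the stack height of a simple recursive program, and almost all its runs belong to $L_\infty$. The strategy of [11] restarts when, at the end of a block of steps, the second half of the run contains no $+$. By the arcsine law and the Hewitt–Savage law, the walk almost surely avoids $0$ throughout $[t,3t]$ for infinitely many $t$. So that strategy restarts forever, whereas ours succeeds.

Our second result identifies the limits (Theorem 5.1). For systems with inputs, even finite ones, a testing strategy exists exactly when $L$ is a *persistence* language, that is, a deterministic co-Büchi language. The same holds for unrestricted probabilistic programs, and for learning optimal policies in the limit under partial observation.

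**Example 1.2.** A system hides a coin that lands heads with probability $\theta$. In each round the tester asks for batches of tosses, and chooses their number and sizes. The round is *passed* if the smallest number of tails in a batch is exactly one. The system shows $+$ after each passed round, and falls silent forever after a failed one. A tester who knows $\theta$ can pass all rounds with probability $0.99$. We show that, for all but countably many $\theta$, any given black-box strategy produces a run in $L_\infty$ with probability zero.

| Systems | Testable ω-regular languages |
|---|---|
| Finite Markov chains [11] | all |
| Finite systems with an adversarial scheduler | all |
| Probabilistic pushdown automata | all |
| Stationary processes, positive recurrent chains | all |
| Finite systems with inputs | exactly the persistence languages |
| Countable Markov chains, probabilistic programs | exactly the persistence languages |

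For programs, the last line refers to computable strategies.

**Related work.** Restart strategies for ω-regular properties were introduced in [12] for fully observable finite Markov chains, and extended in [11] to partial observation. We know of no earlier existence theorem for all ω-regular properties beyond finite Markov chains. Sistla and Srinivas [20] study monitors without restarts. Their topological restriction on monitors for unknown systems is the closest precursor of Section 5.3.

Counting odd priorities is a standard way to reduce parity to safety in games of known size [5]. Polynomial tail bounds for termination times of probabilistic pushdown automata appear in [8], and the definability of their discounted properties over the reals appears in [7]. We use definability to bound the time of the $j$-th visit to a set, uniformly in $j$. Kieffer and Rahe [16] show that limiting frequencies exist for finite-state channels with stationary input. We need the additional fact that a state of frequency zero is visited only finitely often.

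The language of a probabilistic Büchi automaton is known to depend on its exact probabilities [3], and races between rare events are a familiar tool for such automata [15]. Example 1.2 gives a one-parameter family whose languages are nonempty and *pairwise disjoint*.

In fully observable Markov decision processes, most temporal objectives are not PAC-learnable [2, 21]. However, all ω-regular objectives are learnable in the limit, as Le et al. [18] proved in answer to a question of [2]. We determine exactly how much of that theorem survives partial observation. Undecidability does not settle this: the value-1 problem for reachability is undecidable [15], yet reachability is learnable in the limit.

**Structure of the paper.** Section 2 fixes notation and Section 3 defines the problem. Section 4 presents the strategy and proves it correct. Section 5 proves the dichotomy, and Section 6 discusses cost. Three proofs are given in the Appendix.

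## 2 Preliminaries

**Automata.** A *deterministic parity automaton* $\mathcal A=(Q,\Sigma,\gamma,q_0,\mathit{pr})$ is a deterministic finite automaton with priorities $\mathit{pr}\colon Q\to\mathbb N$. The priority of position $t\ge1$ of a word is that of the state reached after $t$ letters. The *top priority* of an infinite word is the largest one that occurs infinitely often, and the word is accepted if this priority is even. These automata recognize exactly the ω-regular languages. A *persistence language* is one recognized with priorities in $\{0,1\}$.

**Partially observable Markov decision processes.** An MDP is a tuple $\mathsf M=(S,s_{in},\Sigma,\mathit{Obs},A,\Delta)$. Here $S$ is a countable set of states, $\Sigma$ and $A$ are finite sets of observations and actions, $\mathit{Obs}\colon S\to\Sigma$, and $\Delta(s,a)$ is a distribution on $S$. Probabilities are real numbers unless stated otherwise. A *Markov chain* is an MDP with one action.

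A *scheduler* chooses actions, possibly at random, knowing the whole sequence of states and actions so far. A *policy* is a function $\pi\colon\Sigma^+\to A$, and so sees only observations. It has *finite memory* if a finite transducer computes it. A randomized policy is a distribution over policies. We write $\Pr^\pi(L)$ for the probability that the sequence of observations belongs to $L$, and likewise for schedulers.

The product $\mathsf M\otimes\mathcal A$ has states $(s,q)$, where $q$ is the state of $\mathcal A$ after the observations up to and including that of $s$. It inherits observations from $\mathsf M$ and priorities from $\mathcal A$.

**Sources.** A *source* is a probability measure on $\Sigma^\omega$. It is *stationary* if it is invariant under the shift. Every Markov chain defines a source.

A *probabilistic pushdown automaton* has finitely many rules $pX\xrightarrow{x}q\xi$. In control state $p$ with $X$ on top of the stack, such a rule applies with probability $x$. It moves to $q$ and replaces $X$ by the word $\xi$, where $|\xi|\le2$. The observation depends on the *head* $pX$. We assume that the stack initially holds one symbol and never becomes empty.

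A *probabilistic program* is a Markov chain on $\mathbb N$ in which every state has finitely many successors, with rational probabilities, and these data and the observation are computable from the state.

## 3 The black-box testing problem

We consider three kinds of systems. For each we say when a language $L$ is *feasible*.

- A *closed system* is a source $\mu$. The language is feasible if $\mu(L)>0$.
- A *scheduled system* is a finite MDP whose actions are chosen by an adversary. The language is feasible if $\Pr^\tau(L)>0$ for every scheduler $\tau$. Otherwise the adversary can defeat every tester.
- An *open system* is a finite MDP whose actions, called *inputs*, are chosen by the tester. The language is feasible if $\Pr^\pi(L)>0$ for some policy $\pi$.

A *history* is a finite sequence of observations and decisions of the tester. A deterministic *strategy* maps each history ending in an observation to a decision: restart, or continue. In an open system, continuing includes the choice of an input. A general strategy is a measurable family of deterministic strategies, indexed by a random seed $\rho$ that is independent of the system. It is *computable* if the probability that it takes the decisions recorded in a given history, when shown the recorded observations, can be computed to any precision.

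The restarts divide an execution into *attempts*, numbered from 1. Every attempt starts the system afresh. The adversary of a scheduled system may remember all earlier attempts.

**Definition 3.1 (Testing strategies).** A strategy *succeeds* on an execution if there is a last attempt and its observations form a word of $L$. It is a *testing strategy* for $L$ and a class of systems if it succeeds almost surely on every system of the class in which $L$ is feasible. For scheduled systems this must hold against every adversary.

For finite Markov chains this is the definition of [11].

**Definition 3.2 (Learning in the limit).** A *learner* is a strategy for open systems that also outputs a sequence $\pi_1,\pi_2,\ldots$ of possibly randomized policies. Each output is determined measurably by the seed and the finite history at which it is made. The learner *learns $L$ in the limit* if, on every open system, $\Pr^{\pi_m}(L)\to\sup_\pi\Pr^\pi(L)$ almost surely.

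### 3.1 A canonical hard problem

The negative results reduce to the language $L_\infty$ of Example 1.1, by a classical argument of Landweber [17].

**Lemma 3.3.** *Let $L$ be ω-regular and not a persistence language. There are nonempty words $u,v,w$ with $|v|=|w|$ and $v\neq w$ such that, for $z_1,z_2,\ldots\in\{v,w\}$, we have $uz_1z_2\cdots\in L$ iff $z_i=w$ for infinitely many $i$.*

*Proof.* Take a parity automaton for $L$. Let $F$ be the set of states $q$ of odd priority that lie on a cycle with largest priority $\mathit{pr}(q)$. Every rejecting run visits $F$ infinitely often. Since $L$ is not a persistence language, some accepting run also visits a state $q\in F$ infinitely often.

Let $u$ be a nonempty word leading to $q$, and let $v$ label the cycle that puts $q$ in $F$. The accepting run contains a closed walk through $q$ whose largest priority is even, and hence exceeds $\mathit{pr}(q)$. Let $w$ be its label. Finally, replace $v$ and $w$ by powers of equal length. ∎

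Let $\mathsf M$ be an open system over $\{+,-\}$ with initial observation $-$. Define the open system $\mathsf M^L$ as follows. It first emits $u$. It then repeatedly reads an input, performs that step of $\mathsf M$, and emits $w$ in place of $+$ and $v$ in place of $-$. Inputs received in the middle of a word are ignored. Policies for $\mathsf M$ and for $\mathsf M^L$ translate into each other, independently of $\mathsf M$, so that the probability of $L_\infty$ in $\mathsf M$ equals that of $L$ in $\mathsf M^L$.

## 4 Black-box strategies for parity languages

Fix a parity automaton $\mathcal A$ for $L$.

### 4.1 The strategy

For a finite word, let $N_i$ be the number of its positions of priority $i$, and $N_{>i}$ the number of its positions of larger priority. Let $f\colon\mathbb N^2\to\mathbb N$ be nondecreasing in both arguments, with $f(n,0)\to\infty$. The strategy $\mathfrak T[f]$ is:

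> In the $n$-th attempt, restart as soon as the observations of this attempt satisfy $N_i>f(n,N_{>i})$ for some odd $i$.

We write $\mathfrak T$ for the strategy with $f(n,j)=(j+2)^n$. It stores a state of $\mathcal A$, the number $n$, and one counter per priority. The computation of the power can be abandoned once it exceeds $N_i$. So for fixed $L$ the memory is logarithmic in the number of steps.

Let $K_n$ be the set of infinite words on which the $n$-th attempt is never aborted. These sets increase with $n$.

**Lemma 4.1.** *We have $K_n\subseteq L$. Suppose there is $\delta>0$ such that, for infinitely many $n$, the $n$-th attempt survives forever with probability at least $\delta$, whatever happened in earlier attempts. Then the strategy succeeds almost surely.*

*Proof.* If a word has odd top priority $i$, then $N_{>i}$ is bounded along it and $N_i$ is not. So the word is not in $K_n$. Under the hypothesis, the probability of infinitely many restarts is at most $(1-\delta)^m$ for every $m$. ∎

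### 4.2 Adversarial schedulers

A scheduler may idle at a small even priority for as long as it likes, so elapsed time says nothing about whether a run is in $L$. But it cannot idle at an odd priority unless it can also force a word outside $L$. The next lemma makes this quantitative.

**Lemma 4.2.** *Let $L$ be feasible in a scheduled system. There are constants $P>0$ and $C\ge1$ such that the sets $K_n$ of $\mathfrak T$ satisfy*
$$\Pr\nolimits^\tau(K_n)\ge P-C\,2^{3-n}$$
*for all schedulers $\tau$ and all $n\ge3$. Moreover, $P=\min_\tau\Pr^\tau(L)$.*

*Proof.* We work in the product with $\mathcal A$. An *end component* is a nonempty set of states, with a nonempty set of actions for each, that is closed and strongly connected under these actions. Let $B$ be the union of the end components whose largest priority is odd.

Let $P$ be the minimal probability of never visiting $B$. The minimum is attained [4, Section 10.6]. Take a minimizing scheduler and modify it so that, on reaching $B$, it picks one of these components containing the current state and plays its actions uniformly at random. It then visits all states of that component infinitely often almost surely. The resulting scheduler gives $L$ probability at most $P$. Hence $P>0$.

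Fix an odd priority $i$, and let $Z_i$ consist of $B$ and all states of priority above $i$. We claim that the expected number of visits to priority $i$ before the first visit to $Z_i$ is bounded by a constant $C_i$, for all starting states and schedulers.

Make $Z_i$ absorbing, and give reward 1 to the states of priority $i$ outside $Z_i$. Under a memoryless deterministic scheduler every rewarded state is transient. Otherwise its recurrent class would be an end component disjoint from $Z_i$ with largest priority $i$, and so contained in $B\subseteq Z_i$. Thus each of these finitely many schedulers has finite expected total reward from each state. Let $C_i$ be the maximum.

For every discount factor $\lambda<1$, some memoryless deterministic scheduler maximizes the discounted reward [19, Chapter 6]. So every scheduler has discounted reward at most $C_i$. Letting $\lambda\to1$ proves the claim by monotone convergence.

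Now let $Y_{i,j}$ count the positions of priority $i$ that precede the first visit to $B$ and come after exactly $j$ positions of larger priority. Apply the claim at the position following the $j$-th of these, or at the start if $j=0$. This gives $\mathbb E[Y_{i,j}]\le C_i$.

Suppose a run avoids $B$ and satisfies $Y_{i,j}\le(j+2)^{n-1}$ for all odd $i$ and all $j$. Then every prefix with $N_{>i}=j$ has $N_i\le(j+1)(j+2)^{n-1}$, so the run is in $K_n$. With $C=1+\sum_iC_i$, Markov's inequality gives
$$\Pr\nolimits^\tau(K_n)\ge P-C\sum_{j\ge0}(j+2)^{1-n}\ge P-C\,2^{3-n}.$$
Since $K_n\subseteq L$, we also get $\Pr^\tau(L)\ge P$ for every $\tau$. ∎

### 4.3 Polynomial recurrence

Given a deterministic finite automaton with a set $E$ of marked states, let $T_j$ be the $j$-th position of a word after which the automaton is in $E$. Put $T_j=\infty$ if there is no such position.

**Definition 4.3.** A source is *polynomially recurrent* if the following holds for every such automaton: for almost every word on which all $T_j$ are finite, there is $c$ with $T_j\le(j+1)^c$ for all $j\ge1$.

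**Lemma 4.4.** *Let $x\in L$, and let $T_1<T_2<\cdots$ be the positions of its top priority. If some $m$ satisfies $T_{j+1}\le f(m,j)$ for all $j\ge0$, then $x\in K_n$ for all large $n$.*

*Proof.* Let $e$ be the top priority and let $n\ge m$. Consider a prefix with $j$ positions of priority $e$. For odd $i<e$ we have $N_i<T_{j+1}\le f(n,j)\le f(n,N_{>i})$. For odd $i>e$, the count $N_i$ is bounded along $x$, and so is at most $f(n,0)$ for large $n$. ∎

**Lemma 4.5.** *Every probabilistic pushdown automaton is polynomially recurrent.*

*Proof.* Store the state of the finite automaton in the control state. Then $T_j$ is the $j$-th position at which the head lies in a certain set $H$.

For $\alpha,\beta\in[0,1]$, modify the process as follows. At each position it *fails* with probability $\alpha$. If it does not fail and the head is in $H$, it *stops* with probability $\beta$. Otherwise it takes its usual step. The probability of stopping is
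$$\Phi(\alpha,\beta)=\sum_{j\ge1}\beta(1-\beta)^{j-1}\,\mathbb E\big[(1-\alpha)^{T_j};\,T_j<\infty\big].$$

Implement failing and stopping by two new control states that empty the stack. The rule probabilities of the resulting automaton are polynomials in $\alpha$ and $\beta$. Let $[pXq]$ be the probability that the configuration $pX$ empties its stack in state $q$. By [13], these numbers are the least nonnegative solution of
$$[pXq]=\sum_{pX\xrightarrow{x}q}x+\sum_{pX\xrightarrow{x}rY}x\,[rYq]+\sum_{pX\xrightarrow{x}rYZ}x\sum_t[rYt]\,[tZq].$$
One of them is $\Phi(\alpha,\beta)$. Being the least nonnegative solution is a first-order condition over the reals. So $\Phi$ is semialgebraic, by the Tarski–Seidenberg theorem.

For $\beta\in(0,1)$, the difference $D(\alpha,\beta)=\Phi(0,\beta)-\Phi(\alpha,\beta)$ is nondecreasing in $\alpha$. It tends to $0$ with $\alpha$, by dominated convergence. Therefore
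$$g(\beta)=\sup\{\alpha\in[0,1]: D(\alpha,\beta)\le\beta^3\}$$
is positive and semialgebraic. A semialgebraic function on a half-line is eventually bounded by a power of its argument [6, Proposition 2.6.1]. Applying this to $x\mapsto1/g(1/x)$ gives $c\ge1$ with $g(1/j)>j^{-c}$ for all large $j$. For these $j$ we have $D(j^{-c},1/j)\le j^{-3}$.

All terms of the series for $D$ are nonnegative. Keeping only the $j$-th one, we obtain
$$\frac1j\Big(1-\frac1j\Big)^{j-1}\,\mathbb E\big[1-(1-j^{-c})^{T_j};\,T_j<\infty\big]\le j^{-3}.$$
Here $(1-1/j)^{j-1}\ge1/\mathrm e$, and the integrand is at least $1-1/\mathrm e$ when $T_j\ge j^c$. Hence
$$\Pr[j^c\le T_j<\infty]\le5j^{-2}.$$
By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. Increasing the exponent for each word absorbs them. ∎

**Lemma 4.6.** *Every stationary source is polynomially recurrent. So is every countable Markov chain that almost surely reaches a positive recurrent state.*

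*Proof.* Extend the stationary source to a stationary process $(X_t)_{t\in\mathbb Z}$. Let the automaton have states $Q$ and transition function $\gamma$. The sets $\gamma(Q,X_{t-d+1}\cdots X_t)$ decrease with $d$. So they reach a nonempty limit $B_t$ at some finite $d=D_t$.

We have $B_{t+1}=\gamma(B_t,X_{t+1})$. The sizes $|B_t|$ are therefore nonincreasing. They are also identically distributed, and so almost surely constant. Thus the transitions are bijections $B_t\to B_{t+1}$. They define between $1$ and $|Q|$ disjoint bi-infinite runs, which we call *strands*.

Since $\Pr[D_t\le t]=\Pr[D_0\le t]\to1$, almost surely some $t$ has $D_t\le t$. At that time the actual state $\gamma(q_0,X_1\cdots X_t)$ lies in $B_t$, and from then on the actual run follows a strand.

Given $X$, choose a strand $(Z_t)$ uniformly. This choice is invariant under the shift, so $(Z_t)$ is stationary. By Birkhoff's theorem, the frequency $\varphi$ of its visits to $E$ exists, and
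$$\Pr[Z_t\in E,\ \varphi=0]=\mathbb E[\varphi;\,\varphi=0]=0$$
for every $t$. So almost surely $Z$ either never visits $E$ or visits it with positive frequency. Each strand is chosen with probability at least $1/|Q|$, so almost surely this holds for every strand. It follows that $T_j=O(j)$ for almost every word on which all $T_j$ are finite.

For the second statement, condition on the finite path to the first positive recurrent state $s$. There are countably many such paths. The remaining run is the stationary chain on the class of $s$, conditioned on starting in $s$, an event of positive probability. Apply the first part, starting the automaton in the state it has reached before reading $\mathit{Obs}(s)$. ∎

### 4.4 Correctness proof

**Theorem 4.7.** *For every ω-regular language $L$, the strategy $\mathfrak T$ is a testing strategy for all of the following:*

1. *scheduled systems;*
2. *probabilistic pushdown automata;*
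3. *stationary sources;*
4. *countable Markov chains that almost surely reach a positive recurrent state.*

*Proof.* For (1), apply Lemmas 4.2 and 4.1 with $\delta=P/2$. In the other cases the source $\mu$ is polynomially recurrent, by Lemmas 4.5 and 4.6. Apply Definition 4.3 to each even priority. By Lemma 4.4, almost every word of $L$ lies in some $K_n$. So $\mu(K_n)\to\mu(L)$, and Lemma 4.1 applies with $\delta=\mu(L)/2$. ∎

Other functions $f$ give a general transfer principle. Wherever reachability probabilities can be approximated from the code, all ω-regular properties can be tested without the code.

**Theorem 4.8.** *Let $\mu_1,\mu_2,\ldots$ be sources. Suppose an algorithm, given $m$ and a regular language $R$, approximates $\mu_m(R\Sigma^\omega)$ to any requested precision. Then every ω-regular language has a computable testing strategy for $\{\mu_1,\mu_2,\ldots\}$.*

*Proof.* Let $T^e_j$ be the $j$-th position of priority $e$. The events $T^e_j<\infty$ and $T^e_j\le t$ both have the form $R\Sigma^\omega$. So $\mu_m[t<T^e_j<\infty]$ is computable, and it tends to $0$ as $t\to\infty$. We can therefore compute a nondecreasing function $d$ such that
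$$\mu_m[d(j)<T^e_j<\infty]<2^{-j}\qquad\text{for all }m\le j\text{ and all }e.$$
Put $f(n,j)=n+d(j+1)$. By Borel–Cantelli, $\mu_m$-almost every word of $L$ satisfies the hypothesis of Lemma 4.4. Conclude as above for $\mathfrak T[f]$. ∎

For example, this applies to probabilistic vector addition systems and probabilistic lossy channel systems with rational parameters, observed through their control states. Both classes are closed under products with finite automata, and their control-state reachability probabilities can be approximated [1].

## 5 The limits of black-box testing

**Theorem 5.1 (Dichotomy).** *For an ω-regular language $L$ the following are equivalent.*

1. *$L$ is a persistence language.*
2. *$L$ has a testing strategy for open systems.*
3. *$L$ can be learned in the limit.*
4. *$L$ has a computable testing strategy for open systems with rational probabilities.*
5. *$L$ has a testing strategy for countable Markov chains.*
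6. *$L$ has a computable testing strategy for probabilistic programs.*

In (2)–(4) we ask for a strategy or learner for each finite input alphabet. Three inputs suffice for the counterexamples.

In Sections 5.1–5.3 we assume that (1) fails, fix $u,v,w$ from Lemma 3.3, and refute (2)–(6). Section 5.4 proves the converse.

### 5.1 An open system that cannot be tested

We formalize Example 1.2. For $\theta\in(0,1)$, the system $\mathsf M_\theta$ has inputs $a,b,c$. Its eight states are $\top$, $\bot$, and the pairs $(z,g)\in\{0,1,2\}\times\{0,1\}$. The initial state is $(0,0)$, and only $\top$ shows $+$. The state $\bot$ is absorbing, and $\top$ has the same transitions as $(0,0)$. From $(z,g)$ the transitions are:

| Input | Meaning | Successor |
|---|---|---|
| $a$ | toss | $(z,g)$ with probability $\theta$, otherwise $(\min(z+1,2),g)$ |
| $b$ | end the batch | $\bot$ if $z=0$; $(0,1)$ if $z=1$; $(0,g)$ if $z=2$ |
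| $c$ | end the round | $\top$ if $g=1$; $\bot$ if $g=0$ |

A *round* is a word $r=a^{n_1}b\cdots a^{n_N}b\,a^mc$. Let $p_\theta(r)$ be the probability that it leads from $(0,0)$ to $\top$. This happens iff each of the $N$ batches contains a tail and some batch contains exactly one.

**Lemma 5.2.**

1. *For every $\theta$, we have $\sup_\pi\Pr^\pi_\theta(L_\infty)=1$.*
2. *For every policy $\pi$, there is at most one $\theta$ with $\Pr^\pi_\theta(L_\infty)>0$.*

*Proof.* (1) Take $r=(a^nb)^Nc$ with $N=\lceil\theta^{-n}/\sqrt n\,\rceil$. Some batch has no tail with probability at most $N\theta^n\le n^{-1/2}+\theta^n$. No batch has exactly one tail with probability at most
$$\exp\big(-Nn\theta^{n-1}(1-\theta)\big)\le\exp\big(-\sqrt n\,(1-\theta)/\theta\big).$$
Both bounds tend to $0$. So for every $\varepsilon>0$ we can play rounds $r_1,r_2,\ldots$ with $1-p_\theta(r_j)\le\varepsilon2^{-j}$.

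(2) A run with infinitely many $+$ never visits $\bot$. It therefore shows $+$ after every input $c$, and $-$ at all other positions. Its observations are determined by its inputs, so $\pi$ supplies the same input word on all such runs, whatever $\theta$ is.

If this word has finitely many $c$, then $\Pr^\pi_\theta(L_\infty)=0$ for all $\theta$. Otherwise it is a sequence of rounds $r_1r_2\cdots$, and
$$\Pr\nolimits^\pi_\theta(L_\infty)=\prod_jp_\theta(r_j).$$
Suppose the product is positive for two values $\theta<\theta'$. Then $p_\theta(r_j)\to1$ and $p_{\theta'}(r_j)\to1$.

Since $\theta<\theta'$, there is a constant $\kappa$ with $n\theta^{n-1}(1-\theta)\le\kappa\,(\theta')^n$ for all $n\ge0$. For a round $r$ put $s(r)=\sum_i(\theta')^{n_i}$. The two conditions for passing give
$$p_{\theta'}(r)\le\prod_i\big(1-(\theta')^{n_i}\big)\le\mathrm e^{-s(r)},\qquad p_\theta(r)\le\sum_in_i\theta^{n_i-1}(1-\theta)\le\kappa\,s(r).$$
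The first inequality forces $s(r_j)\to0$. The second then forces $p_\theta(r_j)\to0$, a contradiction. ∎

Earlier attempts can reveal many digits of $\theta$. The next theorem shows that this does not help.

**Theorem 5.3.** *In every system $\mathsf M^L_\theta$ we have $\sup_\pi\Pr^\pi(L)=1$. Nevertheless, for every strategy and every learner, the following hold for all but countably many $\theta$:*

- *the strategy succeeds with probability $0$;*
- *almost surely, every policy output by the learner gives $L$ probability $0$.*

*Proof.* By Section 3.1, Lemma 5.2 holds for $\mathsf M_\theta^L$ and $L$.

Consider a seed $\rho$ and a history $h$ that is empty or ends in a restart. Let $\pi_{\rho,h}$ be the policy that follows the strategy after $h$, and plays a fixed input forever once the strategy would restart. Put
$$U_{h,\theta}=\{\rho:\Pr\nolimits_\theta^{\pi_{\rho,h}}(L)>0\}.$$
For fixed $h$, these measurable sets are pairwise disjoint by Lemma 5.2. So only countably many of them have positive probability. There are countably many histories. Hence, for all but countably many $\theta$, all sets $U_{h,\theta}$ are null. For such $\theta$ the probability of success is at most
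$$\sum_h\mathbb E_\rho\big[\Pr\nolimits_\theta^{\pi_{\rho,h}}(L)\big]=0.$$

For a learner, include in $\rho$ the random choices of the output policies, and let $\pi_{\rho,h,m}$ be the $m$-th output if it is made at history $h$. The same argument applies to the countably many pairs $(h,m)$. ∎

This refutes (2) and (3), without any assumption of computability. Since the exceptional set is countable, knowing the graph and any fixed number of digits of $\theta$ does not help either.

Several transitions of $\mathsf M_\theta$ have the same probability. This coincidence can be removed, so that testing fails for almost every choice of probabilities on a fixed graph. The proof is in the Appendix.

**Proposition 5.4.** *For a suitable ω-regular language, the conclusions of Theorem 5.3 hold for a family of open systems with a fixed graph in which only one state–input pair has more than one successor.*

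### 5.2 Rational probabilities

Theorem 5.3 uses uncountably many systems. For computable strategies, rational probabilities are already enough.

A *probabilistic Büchi automaton* accepts a word if its run visits accepting states infinitely often with positive probability. Chadha, Sistla, and Viswanathan [9] proved that emptiness of such automata with rational probabilities is $\Sigma^0_2$-complete. In particular, nonemptiness is not in $\Sigma^0_2$. Encoding letters by blocks of equal length, we may assume that the alphabet is $\{a,b\}$.

**Proposition 5.5.** *$L$ has no computable testing strategy for open systems with rational probabilities.*

*Proof.* Given such an automaton $\mathcal B$, define an open system $\mathsf M$. The inputs $a,b$ advance $\mathcal B$, and set a flag when it enters an accepting state. If the flag is set, the input $c$ clears it and shows $+$. If it is not set, $c$ leads to a sink. All other observations are $-$.

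We claim that $L_\infty$ is feasible in $\mathsf M$ iff $\mathcal B$ is nonempty. Suppose $\mathcal B$ accepts a word with probability $p>0$. Cut the word into blocks so long that, for each $j\ge1$, the run is accepting but enters no accepting state in block $j$ with probability at most $p2^{-j-1}$. Inserting $c$ after each block gives $L_\infty$ probability at least $p/2$. Conversely, as in Lemma 5.2, a policy supplies a single input word on all runs in $L_\infty$. If these runs have positive probability, deleting the letters $c$ gives a word accepted by $\mathcal B$.

Suppose $\sigma$ is a computable testing strategy. If $L$ is feasible in $\mathsf M^L$, then $\sigma$ almost surely restarts it finitely often.

If $L$ is not feasible, then $\sigma$ almost surely restarts infinitely often. Otherwise, for some $n$, there is a positive probability that attempt $n$ is the last one and is not in $L$. Consider the system that tosses a hidden fair coin and then either behaves as $\mathsf M^L$ or emits $uw^\omega$. In it $L$ is feasible, and the same failure occurs with at least $2^{-n}$ times that probability. This is impossible.

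Thus $\mathcal B$ is nonempty iff, when $\sigma$ is run on $\mathsf M^L$,
$$\exists n\ge1\ \forall t:\quad\Pr[\text{at most }n\text{ restarts in the first }t\text{ steps}]\ge1/n.$$
These probabilities are uniformly computable, so the condition is in $\Sigma^0_2$. This contradicts [9]. ∎

### 5.3 Unrestricted programs

Let $\sigma$ be a testing strategy for $L$ and all finite Markov chains with rational probabilities. Let $o$ be the first letter of $u$. Let $\mathcal H$ be the set of histories that are empty or end in a restart, and whose attempts all begin with $o$.

For $h\in\mathcal H$ and a finite or infinite word $y$, let $s_h(y)$ be the probability, over the seed, that $\sigma$ takes the decisions recorded in $h$ and then reads $y$ without restarting. For infinite $y$ this is the decreasing limit of the values on its prefixes.

**Lemma 5.6.** *If $y\notin L$ is ultimately periodic and begins with $o$, then $s_h(y)=0$ for all $h\in\mathcal H$.*

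*Proof.* Let $y_1,\ldots,y_m$ be the observations of the attempts in $h$. Some finite chain chooses uniformly among the words $y$, $uw^\omega$, $y_1o^\omega,\ldots,y_mo^\omega$ and emits the chosen one. In this chain $L$ is feasible. With probability at least $(m+2)^{-m-1}s_h(y)$, the last attempt shows $y$. So $s_h(y)=0$. ∎

**Proposition 5.7.** *There is a word $x\in L$ such that $\sigma$ almost surely restarts forever on the deterministic system that emits $x$. If $\sigma$ is computable, then $x$ can be chosen computable.*

*Proof.* Enumerate $\mathcal H$ as $h_1,h_2,\ldots$. Put $x_0=u$ and $x_j=x_{j-1}v^{m_j}w$, where $m_j$ is chosen so that
$$s_{h_i}(x_{j-1}v^{m_j})<1/j\qquad\text{for all }i\le j.$$
Such a number exists by Lemma 5.6, since $x_{j-1}v^\omega\notin L$. It can be found by search if $\sigma$ is computable. The limit $x$ of the words $x_j$ belongs to $L$, and $s_h(x)=0$ for all $h\in\mathcal H$. So almost surely no attempt is the last one. ∎

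This refutes (5) and (6).

### 5.4 Persistence languages

Now let $L$ be recognized with priorities in $\{0,1\}$. For the strategy $\mathfrak T$, the set $K_n$ consists of the words with at most $2^n$ positions of priority 1. So $\bigcup_nK_n=L$, and by Lemma 4.1, $\mathfrak T$ is a testing strategy for all sources. This gives (5) and (6).

For open systems we use the following lemma. It is a relative of the finite-memory theorem of [10] for long-run averages. We give a direct proof in the Appendix.

**Lemma 5.8.** *For a persistence language $L$ and an open system, the supremum of $\Pr^\pi(L)$ over finite-memory policies equals the supremum over all policies.*

List the finite-memory policies effectively, each infinitely often. In attempt $n$, supply inputs according to the $n$-th policy and restart according to $\mathfrak T$. If $L$ is feasible, then some listed policy $\pi$ has $\Pr^\pi(L)>0$, and $\Pr^\pi(K_n)\to\Pr^\pi(L)$. Lemma 4.1 gives (2) and (4).

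The remaining statement (3) is also proved in the Appendix. It completes the proof of Theorem 5.1.

**Proposition 5.9.** *Every persistence language can be learned in the limit.*

## 6 Quantitative analysis

On scheduled systems, $\mathfrak T$ uses few restarts. By Lemma 4.2, each attempt from number $n_0=\lceil4+\log_2(C/P)\rceil$ on survives with probability at least $P/2$. So the expected number of restarts is at most $n_0+2/P$. Against a scheduler that gives $L$ probability $P$ in every attempt, every testing strategy needs at least $1/P-1$ restarts in expectation.

The cost measure of [11] is the expected number $\mathbb E[S]$ of steps up to and including the last restart. For recursive systems, no strategy admits a finite bound of this kind.

**Proposition 6.1.** *Every testing strategy for $L_\infty$ and probabilistic pushdown automata has $\mathbb E[S]=\infty$ on the random walk of Example 1.1.*

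*Proof.* Some attempt $n$ is the last one with probability $\delta>0$. Let $A_j$ be the event that this attempt reaches its $j$-th $+$. Then $\Pr(A_j)\ge\delta$.

On $A_j$, let $t_j\ge0$ be the number of further consecutive letters $-$ after which the strategy would restart. It is determined by the seed and the history. Finite Markov chains are pushdown automata, so Lemma 5.6 applies with $o=+$, and $t_j$ is almost surely finite.

The walk avoids $0$ for the next $t$ steps with probability at least $c/\sqrt{t+1}$, for an absolute constant $c>0$. If it does so for $t=t_j$, then the attempt is aborted with exactly $j$ letters $+$, and $S\ge t_j+1$. These events are disjoint for different $j$. Therefore
$$\mathbb E[S]\ge\sum_{j\ge1}\mathbb E\big[c\sqrt{t_j+1};\,A_j\big]\ge\sum_{j\ge1}c\,\delta=\infty.\qquad∎$$

## 7 Conclusions

Black-box testing of all ω-regular properties survives adversarial scheduling, recursion, and arbitrary stationary behaviour. It does not survive inputs or unrestricted computation. In those settings exactly the persistence languages remain testable, and they are also exactly the ω-regular objectives that can be learned in the limit under partial observation.

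We have not optimized the number of steps of our strategy. We also leave open whether all ω-regular properties are testable when recursion and an adversarial scheduler are present together.

## Appendix: Proofs of Section 5

**Proof of Proposition 5.4.** We route all tosses through one transition, an idea from [14]. Add states $*,H,T$ to $\mathsf M_\theta$. Replace $a$ by inputs $\mathit{wait}$ and $\mathit{toss}$, and by inputs $\mathit{in}_s$ and $\mathit{out}_s$ for each $s$ in the list
$$(1,0),\ (1,1),\ (0,0),\ (0,1),\ \top.$$
Every state also records the last input and shows it as part of its observation. The sign $+$ is shown only in $\top$ directly after $c$.

The input $\mathit{in}_s$ moves $s$ to $*$. If the last input was $\mathit{wait}$, then $\mathit{toss}$ moves $*$ to $H$ with probability $\theta$ and to $T$ otherwise. This is the only random transition. The input $\mathit{out}_s$ moves $H$ and $T$ to the heads and tails successors of $s$ in $\mathsf M_\theta$. All unspecified transitions only record the input.

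Let $\hat a$ be the concatenation of the words $\mathit{in}_s\,\mathit{wait}\,\mathit{toss}\,\mathit{out}_s$ in the order of the list. No $a$-successor of a state occurs later in the list than that state. So $\hat a$ acts on the original states exactly as $a$ did.

Let the language require infinitely many $+$, and that the recorded inputs form a word of $\{\hat a,b,c\}^\omega$. On runs in this language the observations are again determined by the inputs, and the passing probabilities are unchanged. So the proofs of Lemma 5.2 and Theorem 5.3 apply. ∎

**Proof of Lemma 5.8.** We work in the product with the automaton. Let $F$ be the set of states of priority 1. Call a set $Y$ of states *safe* if a single policy avoids $F$ with certainty from every state of $Y$.

If $Y$ is safe, then a finite-memory policy witnesses this. Its memory is a safe set containing the current state. Fix a witness $\pi_Y$ for every safe $Y$. With memory $Y$ and observation $o$, play $\pi_Y(o)$, and replace $Y$ by the set of successors, under this input, of its states with observation $o$. The new set is safe, as witnessed by $y\mapsto\pi_Y(oy)$.

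Suppose $Y$ is not safe. The policies that surely avoid $F$ from $Y$ for $\ell$ steps form a closed subset of the compact space $A^{\Sigma^+}$. These sets decrease with $\ell$ and have empty intersection, so one of them is empty. There are finitely many sets $Y$ and finitely many transition probabilities. Hence there is $\eta>0$ such that, for every unsafe $Y$, every policy visits $F$ with probability at least $\eta$ from some state of $Y$. Consequently, for every policy $\pi$, the set
$$Y(\pi)=\{s:\Pr\nolimits_s^\pi[\text{visit }F]<\eta\}$$
is safe.

Fix $\pi$ and $\varepsilon>0$. Choose $m$ such that the event $G$ of avoiding $F$ from position $m$ on has probability at least $\Pr^\pi(L)-\varepsilon$. Let $G_t$ be the event of avoiding $F$ at positions $m,\ldots,t$. Choose $t\ge m$ with $\Pr^\pi(G_t\setminus G)\le\varepsilon\eta$.

Let $h$ be the first $t-1$ observations, let $s_t$ be the state at position $t$, and put $\pi_h(y)=\pi(hy)$. By the Markov property,
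$$\eta\cdot\Pr\nolimits^\pi[G_t\text{ and }s_t\notin Y(\pi_h)]\le\Pr\nolimits^\pi(G_t\setminus G)\le\varepsilon\eta.$$
So $s_t\in Y(\pi_h)$ with probability at least $\Pr^\pi(L)-2\varepsilon$. Follow $\pi$ for the first $t-1$ inputs, and then switch to a finite-memory witness for $Y(\pi_h)$. This policy has finite memory and gives $L$ probability at least $\Pr^\pi(L)-2\varepsilon$. ∎

**Proof of Proposition 5.9.** At stage $m$ put $H=2^{m^2}$. There are $2^{O(m\log m)}$ policies with at most $m$ memory states. For each of them, sample $m^4$ runs of length $2H$. Its *score* is the fraction of these runs with no position of priority 1 in $[H,2H]$. Output a policy with the best score.

Fix a system. Let $r$ be the number of states of its product with the automaton, and $p$ its least positive transition probability. Each policy of stage $m$ induces a Markov chain with at most $rm$ states. From any state, this chain reaches a recurrent class within $rm$ steps with probability at least $p^{rm}$. In a recurrent class that contains priority 1, the same bound holds for reaching that priority. Almost surely, a run is in $L$ iff its recurrent class does not contain priority 1. So the expected score differs from $\Pr^\pi(L)$ by at most
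$$2\,(1-p^{rm})^{\lfloor(H-1)/(rm)\rfloor},$$
which tends to $0$ as $m\to\infty$.

By Hoeffding's inequality, a score deviates from its expectation by more than $1/m$ with probability at most $2\mathrm e^{-2m^2}$. These bounds are summable over all stages and policies. By Borel–Cantelli, the largest difference between a score of stage $m$ and the corresponding $\Pr^\pi(L)$ tends to $0$ almost surely. So the value of the output converges to the supremum over finite-memory policies. By Lemma 5.8, this is the supremum over all policies. ∎
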